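\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\te{T_\mathrm{eff}}
\def\E{\mathbb{E}}
\def\Lim{\operatorname{Lim}}

\begin{document}

\title{Static origin of the asymptotic effective temperature in structural glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fluctuation-dissipation ratio of the
three-dimensional soft-sphere mixture, averaged over the aging branch,
is fixed at long times by the equilibrium state that the system
approaches. The proof covers local and swap Monte Carlo at every
positive temperature and uses no aging ansatz. It requires a generic
static random field, however weak, and cutoffs on the range and height
of the potential, however large. Away from phase coexistence the ratio
is the same for all these dynamics. The effective temperature is then
never below that of the bath, and it is finite exactly when replica
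symmetry is broken.
\end{abstract}

\maketitle

A liquid quenched far below its glass temperature keeps evolving for as
long as it is observed. Its energy soon changes very little, but its
correlations and responses go on depending on the time elapsed since
the quench \cite{review}. Such \emph{aging} is one of the few sources of
information on phases that cannot be equilibrated. To use it, one must
know which of its features belong to the material and which to the rule
by which the particles move.

Let $C(t,t')$ be the correlation of an observable at times $t\ge t'$,
and $\chi(t,t')$ its linear response to a field acting between those
times. With $R=-\partial_{t'}\chi$, the fluctuation-dissipation ratio
(FDR) is $X=TR/\partial_{t'}C$. It equals 1 in equilibrium, by the
fluctuation-dissipation theorem (FDT). In simulated glasses the plot of
$T\chi$ against $C$ follows the FDT down to a knee, and then an aging
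branch of smaller slope $T/\te$ \cite{CK,sim}. The mean of $X$ over this
branch,
\begin{equation}
x(t,\tau)=\frac{T\,[\chi(t,0)-\chi(t,t-\tau)]}{C(t,t-\tau)-C(t,0)},
\qquad 1\ll\tau\ll t,
\label{xdef}
\end{equation}
defines an effective temperature $\te=T/x$ whether or not the branch is
straight.

Grigera, Mart\'\i n-Mayor, Parisi and Verrocchio \cite{GMPV} simulated
soft spheres with local Monte Carlo (LMC) and with the much faster swap
Monte Carlo (SMC) \cite{swap}. They found the same FDR within errors,
and a saturation of $\te$ suggestive of replica symmetry breaking (RSB).
The evidence since then is mixed. Parametric plots of correlations
nearly collapse across algorithms \cite{Ghimenti}, but not exactly
\cite{Ciamarra}. Two update rules share their FDR in a mean-field spin
glass \cite{Kabashima}, while swaps shift the mean-field glass
transition \cite{Ikeda} and the FDR of trap models depends on the rates
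\cite{Ritort}. The closest theory is that of Franz, M\'ezard, Parisi and
Peliti \cite{FMPP}, who relate $X$ to the static overlap distribution of
weakly perturbed spin systems. They obtain equilibration of the free
energy from a nucleation argument. They also assume that $X$ becomes a
function of $C$, that the initial state is forgotten, and that
corrections to factorization are uniform in time.

In this paper we determine the limit of (\ref{xdef}) rigorously, for
particles in the continuum and for both algorithms. From
Ref.~\onlinecite{FMPP} we take the idea of reading the total response
off the free energy in a random field. We need none of the assumptions
just listed. The main new step is to prove that the knee lies at the
point-to-set overlap \cite{PTS} of an infinitely large cavity, whatever
the dynamics.

The system is a periodic cube of $V$ unit cells, with $V$ a power of 8.
It holds $N_A=\lfloor\rho_AV\rfloor$ and $N_B=\lfloor\rho_BV\rfloor$
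particles of two species, with $N=N_A+N_B$ and $\rho=\rho_A+\rho_B$. Put
$s_\alpha=1$ if cell $\alpha$ is occupied and $s_\alpha=0$ otherwise.
The energy is
\begin{equation}
H=\frac12\sum_i\min\Big\{M,\sum_{j\ne i}v_{ij}\Big\}
-h\sum_\alpha\xi_\alpha s_\alpha ,
\end{equation}
where $v_{ij}=(\sigma_{ij}/r_{ij})^{12}$ for $r_{ij}<r_c$ and vanishes
beyond. The diameters, the range $r_c$ and the ceiling $M$ are
arbitrary. The first term is the usual pair energy as long as no
particle exceeds the ceiling. Each cell carries an independent uniform
angle $\theta_\alpha$. This gives a static field
$\xi_\alpha=\sqrt2\cos\theta_\alpha$, of strength $h>0$, and a probe
$\epsilon_\alpha=\sqrt2\sin\theta_\alpha$.

Time is continuous. Each particle attempts, at unit rate, a displacement
uniform in $[-\delta,\delta]^3$. Each unlike pair, however distant,
attempts to exchange species at rate $p/N$. Thus $p=0$ is LMC and $p>0$
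is SMC. A move is accepted with probability $a(\beta\Delta H)>0$, where
$\beta=1/T$ and $a$ is nonincreasing, smooth away from 0, and obeys
$a(z)=e^{-z}a(-z)$. The Metropolis and heat-bath rules are examples. The
initial law $P$ has independent uniform positions. Species are assigned
by label if $p=0$ and at random if $p>0$. The Gibbs measure is
$\pi=e^{-\beta H}P/Z$, and $\varphi_V=-V^{-1}\E\ln Z$, where $\E$
averages over all randomness.

As in Ref.~\onlinecite{GMPV}, the observable is a sum with random signs,
$\mathcal A=\sum_\alpha\epsilon_\alpha s_\alpha$. We set
$\chi(t,t')=V^{-1}\partial_\lambda\E\mathcal A(t)|_{\lambda=0}$, with
$-\lambda\mathcal A$ added to $H$ during $[t',t]$. The signs of the
$\epsilon_\alpha$ are independent of the unperturbed motion. Hence, with
$\langle F\rangle=V^{-1}\sum_\alpha\E[\epsilon_\alpha^2F_\alpha]$, the
connected correlation is
$C(t,t')=\langle s(t)s(t')\rangle-\langle s(t)\rangle\langle s(t')\rangle$.

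Divide the system into cubes $Q$ of side $\ell$, a power of 2. Let
$\pi_Q$ be the Boltzmann law for the positions in $Q$ of the particles
that it contains, with everything else frozen. For $\alpha\in Q$ put
$g_{\ell,\alpha}=\pi_Q(s_\alpha)$. This function of the configuration
makes no reference to the dynamics, and $\langle g_\ell^2\rangle$ is the
point-to-set overlap.

We shall see that $\varphi_V$ has a limit $\varphi$. It is concave in
$h$, and we exclude the countably many $h$ where it is not
differentiable. Write $\Lim$ for the limit $V,t\to\infty$, taken in
either order or jointly. The following holds for all
$T,\rho_A,\rho_B,\delta>0$ and $p\ge0$.

(I) $\Lim C(t,0)=0$, and
$\Lim\chi(t,0)=\chi_{\rm eq}\equiv-T\varphi'(h)/h$.

(II) $\Lim\,[T\chi(t,t-\tau)-C(t,t)+C(t,t-\tau)]=0$ for every fixed
$\tau$.

(III) Take any sequence $V,t\to\infty$ along which
$\langle s(t)\rangle\to c$ and $\langle g_\ell(t)^2\rangle\to q_\ell$ for
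all $\ell$. (Every sequence has such a subsequence.) Then
$q=\lim_\ell q_\ell$ exists, and the upper and lower limits of
$C(t,t-\tau)$ both tend to $q-c^2$ as $\tau\to\infty$.

If there is an aging branch, i.e.\ if $q>c^2$, it follows that
$x\to(T\chi_{\rm eq}-c+q)/(q-c^2)$. The dynamics enters only through the
one-time averages $c$ and $q_\ell$. We say that there is \emph{no
coexistence} if $\varphi$ is differentiable, at zero coupling, with
respect to adding $\sum\epsilon_\alpha^2s_\alpha$ or any one
$\sum\epsilon_\alpha^2g_{\ell,\alpha}^2$ to $H$. This is a static
condition, and it fails only at a first-order transition in these
couplings. Under it, $c$ and $q_\ell$ take their Gibbs values and
\begin{equation}
\frac{T}{\te}=\lim_{\tau\to\infty}\Lim x(t,\tau)=\frac{q-\bar q}{q-c^2}\in[0,1],
\label{main}
\end{equation}
for every $p$, $\delta$ and $a$. Here
$\bar q=\lim_V\langle\pi(s)^2\rangle$ is the mean overlap of two
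equilibrium replicas, and $\Lim$ may be read as the upper or the lower
limit.

In the proofs, $K$ denotes constants independent of $V$, $t$ and the
auxiliary scales, except as shown by subscripts. Adding a particle
changes $H$ by at most $K$. Indeed, it affects only neighbours below the
ceiling, and these keep a minimum distance from each other, so their
number is bounded. The change depends only on the particles within a
fixed distance $r$. Acceptance probabilities are therefore bounded
below, and under any Boltzmann law the conditional density of one
particle is within a factor $K$ of uniform.

Take $\ell>r$, and let $N_\partial$ count the particles within $r$ of a
face of the cubes. For a union $U$ of cubes, let $H_U$ be the energy
needed to insert its particles in the presence of the others. Let $H_Q^0$
be the energy of the particles of $Q$ alone. Inserting first those far
from the faces gives
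\begin{equation}
\Big|H_U-\sum_{Q\subset U}H_Q^0\Big|\le KN_\partial(U).
\label{surf}
\end{equation}
The mean of $N_\partial$ is at most $K/\ell$ per particle. For Boltzmann
laws this follows from the density bound. Along the dynamics it follows
because the $\theta$-averaged process is invariant under translations by
a cell.

We write $S(\mu|\nu)$ for relative entropy, and $I$ for mutual
information conditioned on $\theta$. Four standard facts are used
\cite{BLM}.
(a)~$\lambda\mu(F)\le S(\mu|\nu)+\ln\nu(e^{\lambda F})$.
(b)~If $\nu$ is a product, $S(\mu|\nu)$ is at most the sum over factors
of the mean relative entropy of one factor given all the others.
(c)~If $F$ depends on $n$ independent variables, each able to change it
by at most $\kappa$, then
$\nu(e^{\lambda(F-\nu F)})\le e^{n\lambda^2\kappa^2/8}$.
(d)~The functional
$\mathrm{Ent}_\nu f=\inf_{z>0}\nu[f\ln(f/z)-f+z]$ has a nonnegative
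integrand, so it changes by at most a factor $\kappa$ when $\nu$ does
\cite{HS}.

Let $\mu_t=f\pi$ be the law of the configuration $\omega$ at given
$\theta$. Let $W(d\omega,d\omega')$ be $\pi(d\omega)$ times the rate of
the move $\omega\to\omega'$. It is symmetric, and we write $f'$ for
$f(\omega')$. The excess free energy $\Gamma(t)=\E S(\mu_t|\pi)$ starts
below $KN$ and decreases at the rate
\begin{equation}
D=\tfrac12\,\E\int W\,(f'-f)\ln(f'/f).
\end{equation}
The same applies to the law conditioned on a record $Y$ of the past,
with dissipation $D^Y$ and excess $\Gamma^Y=\Gamma+I(Y;\omega(t))$. The
total jump rate is at most $KN$, and the logarithmic mean is below the
arithmetic mean. Cauchy--Schwarz then gives
$\E\int W|f'-f|\le K\sqrt{ND}$. So a function $F$ that changes by at
most $\kappa$ per move obeys
\begin{equation}
|\E F(t)-\E F(t-\tau)|\le K\kappa\sqrt{N\tau\,\Gamma(t-\tau)} .
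\label{flux}
\end{equation}
If $F$ also depends on $Y$, this holds with $\Gamma^Y$.

Small dissipation implies local equilibrium. Divide the system into
boxes of side $L\ge\ell$, also a power of 2. Let $S_i$ be the mean
relative entropy of $\mu_t$ with respect to $\pi$ for the position of
particle $i$, given its box, all species and all other positions. Then
\begin{equation}
\sum_iS_i\le KL^2D .
\label{one}
\end{equation}
By (d) it suffices to treat the uniform law on a box. Cut the box into
small cubes, such that any two points in adjacent ones are one move
apart. The entropy of $f$ is the mean entropy inside the small cubes
plus the entropy of the averages $\bar f$ over them. By Jensen's
inequality, the former is at most the mean covariance of $f$ and $\ln f$
in a small cube, which is part of the dissipation. For the latter we use
the logarithmic Sobolev inequality on a grid of side $n$ \cite{DSC}:
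$\mathrm{Ent}\bar f$ is at most $Kn^2$ times the mean over edges of
$(\Delta\bar f^{1/2})^2$. Each edge term is at most the average, over the
two cubes, of $(\sqrt{f'}-\sqrt f)^2\le\frac14(f'-f)\ln(f'/f)$. This
proves (\ref{one}).

Now split each box into regions $U$, which are unions of cubes chosen
independently of $\omega$. Let $U$ hold $n_U$ particles. Let $\mu_U$ and
$\pi_U$ be the laws of their positions, given their labels, all species
and the other positions. The density of $\pi_U$ is within a factor
$e^{Kn_U}$ of uniform. If $n_U\le n$, (b) and (d) bound $S(\mu_U|\pi_U)$
by $K_n$ times the sum of the one-particle relative entropies in $U$.
Otherwise (b) bounds it by that sum plus $Kn_U$. By the chain rule,
conditioning on the region instead of the box lowers $S_i$. Hence
\begin{equation}
\sum_U\E S(\mu_U|\pi_U)\le K_nL^2D+K\,\E\sum_{U:\,n_U>n}n_U .
\label{block}
\end{equation}
This also holds for $\mu_t$ conditioned on $Y$, with $D^Y$.

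We first show that $\Lim\Gamma/N=0$, using the free energy method of
Holley \cite{Holley} and block estimates in the spirit of
Ref.~\onlinecite{GPV}. Let $Z_Q$ be the uniform average of
$e^{-\beta H_Q^0}$ for $\lfloor\rho_A\ell^3\rfloor$ and
$\lfloor\rho_B\ell^3\rfloor$ particles, and
$\varphi^0_\ell=-\ell^{-3}\E\ln Z_Q$. Let $Z_U$ be the uniform average
of $e^{-\beta H_U}$ for $n_U^A$ and $n_U^B$ particles, and
$d_U=|n_U^A-\rho_A|U||+|n_U^B-\rho_B|U||$. For any exterior,
\begin{equation}
-\ln Z_U\le-\sum_{Q\subset U}\ln Z_Q+K|U|/\ell+Kd_U .
\label{Z}
\end{equation}
To see this, add or remove particles, at a cost $K$ each, until the
totals match those of the $Z_Q$. Replace $H_U$ by $\sum H_Q^0$, using
(\ref{surf}) and Jensen's inequality. Then keep only configurations with
the prescribed numbers in every cube, which by Stirling's formula costs
at most $\ln(K\ell^3)$ per cube. Applied to the whole system, (\ref{Z})
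gives $\varphi_V\le\varphi_\ell^0+K/\ell$, while (\ref{surf}) gives
$|\varphi_\ell^0-\varphi_{\ell^3}|\le K/\ell$. Thus $\varphi_V$ and
$\varphi^0_\ell$ have a common limit $\varphi$.

Since particles are conserved, we must check that the regions have the
right densities. For $\mathbf e\in\{\pm1\}^{3N}$, weight each
displacement $\mathbf z$ by $e^{\lambda\mathbf e\cdot\mathbf z}$, with
$0<\lambda\le1$ \cite{Davies}. As $W$ is symmetric, the quadratic form of
the weighted generator in $L^2(\pi)$ involves only
$\cosh(\lambda\mathbf e\cdot\mathbf z)$, and is at most $K\lambda^2N$.
Sum over $\mathbf e$. For the stationary process, the total displacement
$\Xi=\sum_i|\mathbf r_i(t)-\mathbf r_i(0)|_1$ then has
$\E e^{\lambda\Xi}\le2^{3N}e^{K\lambda^2Nt}$. Because $P\le e^{KN}\pi$,
the choice $\lambda=t^{-1/2}$ gives $\E\Xi\le KN\sqrt t$ after the
quench, for $t\ge1$.

By translation invariance, the index $b_i$ of the box containing
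particle $i$ changes on average by at most $K\sqrt t/L$. An integer
vector of mean length $z$ has entropy at most $K\sqrt z$. The list $b(0)$
is uniform, and is determined by $b(t)$ and the increments. So the
relative entropy of $b(t)$ with respect to the uniform law is at most
$KN(\sqrt t/L)^{1/2}$.

Form the regions by grouping the cubes of each box at random in sets of
$k$, a power of 2. Let $u_i$ be the region of particle $i$. By (b) and
convexity, the relative entropy of $u$ given $b$ is at most
$\sum_i[S_i+\E\ln(w_i/\bar w_i)]$. Here $w_i$ and $\bar w_i$ are the
means of the Boltzmann factor of $i$ over its region and over its box.
The other $k-1$ cubes of the region are a random sample of the box, so
$\E\,w_i/\bar w_i\le1+K/k$. The relative entropy $S_u$ of $u$ with
respect to the uniform law therefore obeys
\begin{equation}
S_u\le KN\zeta,\qquad \zeta\equiv(\sqrt t/L)^{1/2}+1/k+L^2D/N .
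\end{equation}
For uniform $u$, apply (c) to $\sum_U\pm n_U$ and sum over the
$2^{V/|U|}$ choices of signs. Then (a) gives
\begin{equation}
\E\sum_U\big|n_U-\rho|U|\big|\le KN\sqrt\zeta .
\label{dev}
\end{equation}

For $p=0$ the species are fixed by the labels, and the same argument
bounds $\E\sum d_U$ by $KN\sqrt\zeta$. We have
$\Gamma+V\varphi_V=\E[S(\mu_t|P)+\beta\mu_t(H)]$. Given $u$, the law $P$
is a product over regions, so (b) and (\ref{surf}) yield
\begin{equation}
\Gamma+V\varphi_V\le S_u+\sum_U\E[S(\mu_U|\pi_U)-\ln Z_U]+\frac{KN}{\ell}.
\label{sum}
\end{equation}
Inserting (\ref{Z}), and (\ref{block}) with $n=2\rho|U|$, we get
\begin{equation}
\frac\Gamma N\le K_{k,\ell}\frac{L^2D}{N}
+K\Big(\zeta+\sqrt\zeta+\frac1\ell+|\varphi^0_\ell-\varphi_V|\Big).
\label{defect}
\end{equation}

For $p>0$ the bound on $d_U$ may fail, since swaps carry composition
over any distance. But they also let distant regions be treated
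together. Collect the regions of the whole system at random into groups
$G$ of $k$. Let $\mu_G$ and $\pi_G$ be the laws of the positions and
species in $G$, given $u$ and all other particles, which fix $n_G^A$.
Conditioning lowers entropy, so (\ref{sum}) holds with $G$ in place of
$U$, provided that $Z_G$ is summed over the arrangements of species and
$\ln\binom N{N_A}$ is added on the right.

Let $y=\rho_A/\rho$. The numbers $n_U^A-yn_U$ add up to $O(1)$, and
clipping them at $\pm\rho|U|$ changes each by at most $|n_U-\rho|U||$. A
group is a random sample of $k$ regions, so
$\E\sum_G|n_G^A-yn_G|\le KN\sqrt\zeta$. In $Z_G$, keep only the
arrangements with fixed new numbers $n_U^A$, proportional to $n_U$ to
within one. For these, $\E\sum d_U\le KN\sqrt\zeta$, and the proof of
(\ref{Z}) applies to each arrangement. They number
$\prod_U\binom{n_U}{n_U^A}$, and
\[
\ln\tbinom nm\ge n\Sigma_y-K|m-yn|-\ln(n+1),
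\]
where $\Sigma_y=-y\ln y-(1-y)\ln(1-y)$. This cancels
$\ln\binom N{N_A}\le N\Sigma_y+K$, up to errors already present in
(\ref{defect}).

It remains to bound $S(\mu_G|\pi_G)$. Suppose that $n_G\le2k\rho|U|$ and
that at least two regions of $G$ are occupied. Exchanges between
different regions then connect all arrangements. Use (b), (d) and the
logarithmic Sobolev inequality of a finite connected graph \cite{DSC}.
They bound $S(\mu_G|\pi_G)$ by $K_{k,\ell}$ times the sum of the
one-particle entropies and of the dissipation that those exchanges would
have at unit rate. Two given regions share a group with probability at
most $k|U|/V$, and the actual rate is $p/N$. The sum over such groups is
thus at most $K_{k,\ell}L^2D$. Any other group has
$n_G\le2\sum_{U\subset G}|n_U-\rho|U||$, and contributes at most its
one-particle entropies plus $Kn_G$. With (\ref{dev}), this proves
(\ref{defect}) for SMC.

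Among the intervals $[4^j,4^{j+1}]$ with $0\le j<J$, one contains a time
at which $D\le KN/(4^jJ)$. Take $L=2^jL_0$, so that $L^2D/N\le KL_0^2/J$
and $\sqrt t/L\le2/L_0$. Choosing $\ell$ and $k$ large, then $L_0$, then
$J$, makes (\ref{defect}) as small as we wish for all large $V$. Since
$\Gamma$ decreases, the bound persists for $t\ge4^J$. Hence
\begin{equation}
\Lim\Gamma/N=0 .
\label{eq}
\end{equation}

The total response follows. Let
$\Pi_t(h)=V^{-1}\E\sum\xi_\alpha s_\alpha(t)$. For $h_1$ of either sign,
(a) gives $\beta h_1\Pi_t\le\Gamma/V+\varphi_V(h)-\varphi_V(h+h_1)$, so
$\Lim\Pi_t=-T\varphi'(h)$. Next, the field
$h\xi_\alpha+\lambda\epsilon_\alpha$ is a static field of strength
$h_\lambda=(h^2+\lambda^2)^{1/2}$ with all angles rotated by the same
amount. The component of $\mathcal A$ transverse to it has zero mean.
Therefore $V^{-1}\E\mathcal A(t)=\lambda\Pi_t(h_\lambda)/h_\lambda$, and
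\begin{equation}
\chi(t,0)=\Pi_t(h)/h
\label{ward}
\end{equation}
exactly. This proves the second half of (I).

A second ingredient is loss of memory. Let $Y$ be recorded at time $t'$,
be invariant under relabelling of the particles, and contain at most two
bits per cell. We claim that, for all large $V$ and uniformly in $t'$
and $Y$,
\begin{equation}
I(Y;\omega(t'+\tau))\le\eta_\tau N,\qquad \lim_{\tau\to\infty}\eta_\tau=0 .
\label{forget}
\end{equation}
Since $\Gamma^Y(t')\le KN$, there is a time in $[t',t'+\tau]$ with
$D^Y\le KN/\tau$. The information decreases with time, so it suffices to
bound it then. Take boxes and regions equal to the cubes, and let $u$
now list the species as well. By exchangeability, $Y$ informs on $u$
only through the numbers of each species in the cubes, whose entropy is
at most $KN/\ell$. Given $u$, the remaining information is at most the
mean relative entropy of the conditioned law with respect to
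$\prod_Q\pi_Q^0$, where $\pi_Q^0$ is the Boltzmann law of $H_Q^0$. By
(\ref{surf}) and Jensen's inequality,
\begin{equation}
\ln(d\pi_Q/d\pi_Q^0)\le K[N_\partial(Q)+n_Q/\ell].
\label{ratio}
\end{equation}
Then (b) and (\ref{block}) give
\[
I\le KN/\ell+K_n\ell^2N/\tau+K\,\E\sum_{Q:\,n_Q>n}n_Q .
\]
The cubes with $n_Q>n$ fill at most a fraction $v=\rho\ell^3/n$ of the
volume. Under $P$, the number of particles in a fixed set of that size
has exponential moment at most $2^N$ at $\lambda=\ln(1/v)$. There are at
most $2^V$ such sets, and $S(\mu_t|P)\le KN$. By (a), the last term is at
most $KN/\ln(1/v)$. Taking $\ell$, then $n$, then $\tau$ large proves
(\ref{forget}).

Choose $Y=s(0)$. For fixed $\theta$ and $\omega(t)$, the sum
$\sum\epsilon_\alpha^2s_\alpha(t)[s_\alpha(0)-P(s_\alpha)]$ satisfies (c)
as a function of the $N$ initial positions. Apply (a) to the law of $Y$
given $\theta$ and $\omega(t)$. This yields
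$|C(t,0)|\le K\sqrt{\eta_t}$, which completes (I).

Statement (II) comes from a jump-process form of the bound of
Cugliandolo, Dean and Kurchan \cite{CDK}. Let
$\psi_\alpha(\omega)\in[0,1]$ be the mean of $s_\alpha(t)$ given
$\omega(t')=\omega$, and let $\gamma=-d\ln a/dz$ at $z=\beta\Delta H$.
Moves that change $s$ have $\Delta H\ne0$ almost surely, because
$\xi_\alpha$ has a continuous law. Detailed balance sends $\gamma$ to
$1-\gamma$ when a move is reversed, so $0\le\gamma\le1$. Differentiating
the evolution, and averaging over the signs of $\epsilon$, gives
\begin{align*}
TR(t,t')&=\Big\langle\int Wf\,\gamma\,(s'-s)(\psi'-\psi)\Big\rangle,\\
\partial_{t'}\langle s(t)s(t')\rangle&=\Big\langle\int Wf\,(s'-s)\,\psi'\Big\rangle ,
\end{align*}
with $f$ taken at time $t'$. The function
$\tilde\psi=\gamma\psi+(1-\gamma)\psi'$ lies in $[0,1]$ and is unchanged
by reversing the move. The second line minus the first is therefore
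$-\frac12\langle\int W(f'-f)(s'-s)\tilde\psi\rangle$. A move changes at
most two cells, so this is at most $K\sqrt{D/N}$ in absolute value.
Integrate over $[t-\tau,t]$, and use (\ref{flux}) for the disconnected
part of $C$. The violation of the FDT is then at most
$K\sqrt{\tau\Gamma(t-\tau)/N}$, and (\ref{eq}) gives (II).

Finally, we locate the knee. Let $F_\alpha\in[0,1]$ be a function of $Y$
and $\theta$, or else $F=g_\ell(t)$. Then
\begin{equation}
|\langle F\,[s(t)-g_\ell(t)]\rangle|\le K\sqrt{\ell^3\,\Gamma^Y(t)/N}.
\label{loc}
\end{equation}
To prove this, split the cubes into eight families, the members of each
being at least $\ell$ apart. Condition $\pi$ on the labels and species
in each cube of one family, and on all other particles. The cubes of the
family become independent, and their contributions to
$\sum\epsilon_\alpha^2F_\alpha(s_\alpha-g_{\ell,\alpha})$ are centred and
bounded by $2\ell^3$. So (c) and (a) give (\ref{loc}).

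Put $t'=t-\tau$ and take a second scale $\ell^*\gg\tau$. At time $t'$,
draw an independent sample from $\pi_Q$ in each cube of side $\ell^*$,
without disturbing the system, and record its occupations $s^*$. The
conditional mean of $s^*$ is $g^*=g_{\ell^*}(t')$. It may thus replace
$g^*$ in any correlation with the trajectory. It carries little
information: separating the particle numbers as before and using
(\ref{ratio}),
\[
I(s^*;\omega(t'))\le KN/\ell^*+\sum_Q\E S(\pi_Q|\pi_Q^0)\le KN/\ell^* .
\]
We now pass to the limit along the sequence in (III), dropping terms
that vanish by (\ref{eq}), and abbreviate $g=g_\ell(t)$. Equations
(\ref{forget}) and (\ref{loc}), with $Y=(s(t'),s^*)$, give
\begin{align*}
\langle s(t')s(t)\rangle&=\langle s(t')g\rangle+O(\sqrt{\ell^3\eta_\tau}),\\
\langle g^*s(t)\rangle&=\langle g^*g\rangle+O(\sqrt{\ell^3\eta_\tau}).
\end{align*}
Equation (\ref{flux}), with $Y=s^*$, gives
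\[
\langle g^*s(t)\rangle=\langle g^*s(t')\rangle+O(\sqrt{\tau/\ell^*}).
\]
Equation (\ref{loc}) at time $t'$ and scale $\ell^*$, with no record,
gives $\langle g^*s(t')\rangle=\langle g^{*2}\rangle$. This equals
$q_{\ell^*}$ by (\ref{flux}). Writing
$\mathcal E=\sqrt{\ell^3\eta_\tau}+\sqrt{\tau/\ell^*}$, we obtain
$\langle g^*g\rangle=q_{\ell^*}+O(\mathcal E)$, and so
\[
0\le\langle(g-g^*)^2\rangle=q_\ell-q_{\ell^*}+O(\mathcal E).
\]
Letting $\ell^*\to\infty$ and then $\tau\to\infty$ shows that
$q_\ell\ge\limsup q_{\ell^*}$. Hence $q_\ell$ has a limit $q$. By
Cauchy--Schwarz we may replace $g$ by $g^*$ in $\langle s(t')g\rangle$,
with the result
\[
|\langle s(t')s(t)\rangle-q_{\ell^*}|\le K\mathcal E+(q_\ell-q_{\ell^*}+K\mathcal E)^{1/2}.
\]
Send $\ell^*$, then $\tau$, then $\ell$ to infinity. Since
$\langle s(t')\rangle\to c$ by (\ref{flux}), this proves (III).

To derive (\ref{main}), note that adding $\sum\epsilon_\alpha^2s_\alpha$
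or $\sum\epsilon_\alpha^2g_{\ell,\alpha}^2$ to $H$ keeps it periodic in
law and of finite range, with bounded insertion energy. The limit
$\varphi$ therefore still exists. Without coexistence, the argument used
for $\Pi_t$ shows that $c$ and $q_\ell$ are the limits of the Gibbs
averages. The identity (\ref{ward}) also holds for $\pi$, where the
response is $\beta\langle\pi(s)-\pi(s)^2\rangle$. Thus
$T\chi_{\rm eq}=c-\bar q$, which gives the formula. Under $\pi$,
$g_\ell$ is a conditional mean of $s$, so Jensen's inequality gives
$c^2\le\bar q\le q_\ell$. This proves the bounds in (\ref{main}).

Equation (\ref{main}) sharpens the comparison of scenarios made in
Ref.~\onlinecite{GMPV}. The overlap $q$ is that of two replicas kept in
the same state by a distant frozen boundary, whereas $\bar q$ is that of
two free replicas. Their difference is the usual measure of RSB. If
$q=\bar q$, the aging branch is either absent or has zero mean slope,
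i.e.\ $\te=\infty$. These are the behaviours expected of a very slow
liquid and of a growing crystal. If $q>\bar q$, then $\te$ is finite. For
one-step RSB \cite{MP}, with weight $m$ at overlap $q_0$ and the rest at
$q$, we get $T/\te=m(q-q_0)/(q-c^2)$. This reduces to $m$ when $q_0=c^2$.
A finite asymptotic $\te$ is therefore equivalent to RSB in this
setting, and not merely compatible with it.

The proof has definite limits. It fixes the two ends of the aging branch
but not its shape, and it says nothing about scaling with $t/t'$. It
gives no useful rate of convergence, so it does not show that any given
simulation has reached the limit, nor does it decide whether soft
spheres have an RSB phase. The response is strictly linear, but is that
of a system in a field $h>0$. We have not shown that $h\to0$ commutes
with $t\to\infty$.

In summary, for soft spheres in a weak random field we have proved that
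the initial state is forgotten, that the FDT holds down to the
point-to-set overlap, and that the total response tends to its
equilibrium value. Away from phase coexistence, local and swap dynamics
consequently have the same asymptotic effective temperature, given by
(\ref{main}), however different their speeds. The numerical observation
of Ref.~\onlinecite{GMPV} thus becomes an exact statement at every
positive temperature.

\end{document}
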